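\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Per}{Per}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}

\title{Existence in the liquid drop model by slicing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Frank and Nam that the liquid drop model has a minimizer up to and including the fission threshold, in every dimension and for every Riesz exponent. Concentration-compactness is replaced by an explicit tail bound, obtained by cutting with a hyperplane.
\end{abstract}

\maketitle

\section{Introduction}

Fix a dimension $N\ge2$ and an exponent $0<\lambda<N$. The liquid drop energy of a measurable set $\Omega\subset\R^N$ is
$$
\cE(\Omega)=\Per\Omega+D(\Omega),\qquad
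D(\Omega)=\frac12\iint_{\Omega\times\Omega}\frac{dx\,dy}{|x-y|^\lambda},
$$
where $\Per$ is De Giorgi's perimeter. The question is for which $m>0$ the infimum
$$
E(m)=\inf_{|\Omega|=m}\cE(\Omega)
$$
is attained. For $N=3$ and $\lambda=1$ this is Gamow's description of a nucleus as a charged incompressible fluid \cite{Ga}; see \cite{CMT} for a survey.

Compactness can fail because a drop lowers its repulsion by breaking into distant pieces, at the price of more surface. A ball of volume $m$ has at most twice the energy of a ball of volume $m/2$ exactly when $m\le m_*$, where
\begin{equation}\label{eq:mstar}
m_*=\Big(\frac{2^{1/N}-1}{1-2^{(\lambda-N)/N}}\cdot\frac{\Per B_1}{D(B_1)}\Big)^{N/(N+1-\lambda)}|B_1|
\end{equation}
and $B_1$ is the unit ball. It has been conjectured that balls are optimal for $m\le m_*$ and that the infimum is not attained for $m>m_*$. Results in this direction include the following.

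\begin{itemize}
\item[(a)] For small $m$, balls are the only minimizers \cite{KM1,KM2,Ju,BC,FFMMM}.
\item[(b)] For $\lambda\le2$ and large $m$, no minimizer exists \cite{KM1,KM2,LO,FKN,FN}.
\item[(c)] The conjecture holds for small $\lambda$ \cite{KM1,BC}.
\item[(d)] Chodosh and Gianocca \cite{CG} proved it for $N=3$, $\lambda=1$. A recent preprint of Deng and Luo \cite{DL} treats $N=3$ and all $\lambda$.
\end{itemize}

Both papers in (d) identify the minimizer after knowing that there is one. That input is the main theorem of Frank and Nam \cite{FN}, which we reprove here.

\begin{theorem}\label{thm:existence}
For all $N\ge2$, $0<\lambda<N$ and $0<m\le m_*$, the infimum $E(m)$ is attained.
\end{theorem}

The earlier proofs pass through the strict binding inequality $E(m)<E(m')+E(m-m')$. Frank and Nam derive it for $m<m_*$ from a scaling bound and a one-variable inequality, which they prove by a two-case comparison with the binary entropy. They then quote two theorems of Frank and Lieb \cite{FL}: one turns binding into existence, and the other, which rests on a diameter bound for minimizers, reaches $m=m_*$.

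The simplest earlier proof that we know is \cite[Lemmas 2.1 and 2.2]{DL}, written for $N=3$. Deng and Luo avoid the diameter bound by noting that one may assume the ball is not optimal. They prove the one-variable inequality by a hyperbolic substitution in a ratio of integrals. They conclude by concentration-compactness: the relative isoperimetric inequality excludes vanishing, a sequence that loses mass is split along growing spheres, and the continuity of $E$ then contradicts binding.

Our proof has none of these last three steps, and it uses the value of $E$ at one volume only. We show that cutting off a fraction $s\le1/2$ of a set leaves two pieces whose total energy exceeds $E(m)$ by at least a fixed multiple of $s$. On the other hand, within distance $R$ of a bisecting hyperplane there is a cut that costs at most $m/R$. This bounds the mass beyond distance $R$, and the direct method applies. The one-variable inequality is reduced to the concavity of four powers.

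Several ingredients come from earlier work. The scaling bound, Lemma \ref{lem:scaling}, is \cite[Lemma 5]{FN}; we include its one-line proof. The treatment of the endpoint is that of \cite{DL}. The weight $s(1-s)$ in the proof of Lemma \ref{lem:split} is taken from the proof of \cite[Lemma 6]{FN}, and a version of Lemma \ref{lem:split} for $N=3$, $\lambda=1$ is in \cite[Section 4.2]{FL}. Hyperplane cuts were applied to exact minimizers in \cite{KM2,FKN} to prove \emph{non}existence, and estimating tails from a median is standard in the concentration of measure \cite{Le}. What we add is the tail bound of Theorem \ref{thm:tail} and the concavity proof of Lemma \ref{lem:split}.

The conditional uniqueness theorem \cite[Theorem 2]{FN} follows in a few more lines.

\begin{theorem}\label{thm:uniqueness}
Suppose that $N$ and $\lambda$ are such that $E(m)$ is not attained for any $m>m_*$. Then a ball attains $E(m)$ for each $m\le m_*$, and for $m<m_*$ every minimizer is a ball up to a null set.
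\end{theorem}

We use only the following textbook facts about the perimeter.
\begin{itemize}
\item[(P1)] Among sets of given finite measure, balls have the least perimeter \cite[Theorem 14.1]{Ma}. Up to null sets they are the only such sets; this is needed only for Theorem \ref{thm:uniqueness}.
\item[(P2)] If $\sup_n\Per\Omega_n<\infty$, then along a subsequence $1_{\Omega_n}\to1_\Omega$ in $L^1_{\rm loc}$ and almost everywhere, for a set $\Omega$ with $\Per\Omega\le\liminf\Per\Omega_n$ \cite[Corollary 12.27 and Proposition 12.15]{Ma}.
\item[(P3)] Let $\Omega$ have finite measure and perimeter, let $\nu$ be a unit vector, and put $\sigma(t)=\mathcal H^{N-1}(\Omega\cap\{\nu\cdot x=t\})$. Then, for almost every $t\in\R$,
$$
\Per(\Omega\cap\{\nu\cdot x>t\})+\Per(\Omega\cap\{\nu\cdot x<t\})\le\Per\Omega+2\sigma(t).
$$
This is \cite[Theorem 16.3]{Ma} applied to half-spaces.
\end{itemize}

\section{Existence}

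Put $a=1-1/N$ and $b=2-\lambda/N$, so that $0<a<1<b<2$. A dilation that multiplies volume by $s$ multiplies $\Per$ by $s^a$ and $D$ by $s^b$. Fix $m>0$ and a ball $B$ of volume $m$, and set
$$
P=\Per B,\qquad Q=E(m)-P,\qquad \varphi(s)=Ps^a+Qs^b.
$$
Then $\varphi(1)=E(m)$, and $Q\ge0$ by (P1). Existence will follow from the positivity of the single number
\begin{equation}\label{eq:delta}
\delta=2\varphi(1/2)-\varphi(1)=(2^{1-a}-1)P-(1-2^{1-b})Q.
\end{equation}

\begin{theorem}\label{thm:tail}
Let $m>0$ be such that $\delta>0$. Let $\Omega$ be a set of finite perimeter and volume $m$ whose volume is bisected by each coordinate hyperplane. Then
\begin{equation}\label{eq:tail}
\big|\Omega\setminus[-R,R]^N\big|\le\frac{Nm}{\delta}\Big(\cE(\Omega)-E(m)+\frac mR\Big)\qquad\text{for all }R>0.
\end{equation}
Moreover, $E(m)$ is attained.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
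If $B$ is a minimizer, we are done. Otherwise $Q<D(B)$, so
$$
\delta>(2^{1-a}-1)\Per B-(1-2^{1-b})D(B)\ge0.
$$
The last inequality is, by \eqref{eq:mstar}, the assumption $m\le m_*$. Hence Theorem \ref{thm:tail} applies.
\end{proof}

To prove Theorem \ref{thm:tail} we need a lower bound on the energy of each piece of a cut.

\begin{lemma}\label{lem:scaling}
If $|A|=sm$ with $0\le s\le1$, then $\cE(A)\ge\varphi(s)$.
\end{lemma}

\begin{proof}
We may assume $s>0$ and write $A=s^{1/N}U$ with $|U|=m$. Since $s^a\ge s^b$, (P1) gives
\[
\cE(A)=(s^a-s^b)\Per U+s^b\cE(U)\ge(s^a-s^b)P+s^bE(m)=\varphi(s).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
{\bf Step 1.} Let $\nu$ be one of the $2N$ vectors $\pm e_j$, and let $\sigma$ be as in (P3). By Fubini's theorem, $\int_0^R\sigma(t)\,dt\le m/2$. We can therefore pick $t\in(0,R)$ for which (P3) holds and $2\sigma(t)\le m/R$. The pieces
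$$
\Omega^+=\Omega\cap\{\nu\cdot x>t\},\qquad \Omega^-=\Omega\cap\{\nu\cdot x<t\}
$$
have volumes $sm$ and $(1-s)m$, where $0\le s\le1/2$ because $t>0$. Since the kernel is positive, $D(\Omega)\ge D(\Omega^+)+D(\Omega^-)$. Using in turn (P3), Lemma \ref{lem:scaling}, and Lemma \ref{lem:split} below, we get
$$
\cE(\Omega)+\frac mR\ \ge\ \cE(\Omega^+)+\cE(\Omega^-)\ \ge\ \varphi(s)+\varphi(1-s)\ \ge\ E(m)+2\delta s.
$$
As $t<R$, it follows that
$$
|\Omega\cap\{\nu\cdot x>R\}|\le sm\le\frac m{2\delta}\Big(\cE(\Omega)-E(m)+\frac mR\Big).
$$
Summing over $\nu$ gives \eqref{eq:tail}.

\medskip\noindent
{\bf Step 2.} Take a minimizing sequence $(\Omega_n)$ and translate each set, one coordinate at a time, so that every coordinate hyperplane bisects it. Pass to a subsequence with a limit $\Omega_\infty$ as in (P2). By (P2) and Fatou's lemma, $\cE(\Omega_\infty)\le E(m)$ and $|\Omega_\infty|\le m$. By \eqref{eq:tail},
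$$
|\Omega_\infty|\ge\lim_{n\to\infty}\big|\Omega_n\cap[-R,R]^N\big|\ge m-\frac{Nm^2}{\delta R}\qquad\text{for all }R>0.
$$
So $|\Omega_\infty|=m$, and $\Omega_\infty$ is a minimizer.
\end{proof}

Here is the one-variable inequality used in Step 1.

\begin{lemma}\label{lem:split}
If $\delta\ge0$, then $F(s):=\varphi(s)+\varphi(1-s)-\varphi(1)\ge2\delta s$ for $0\le s\le1/2$.
\end{lemma}

\begin{proof}
The function
$$
w(s):=s(1-s)\varphi''(s)=a(1-a)P\,(s^a-s^{a-1})+b(b-1)Q\,(s^{b-1}-s^b)
$$
is concave on $(0,1)$, because $s^a$, $-s^{a-1}$, $s^{b-1}$ and $-s^b$ are. Thus $s(1-s)F''(s)=w(s)+w(1-s)$ is concave and symmetric about $1/2$, hence nondecreasing on $(0,1/2]$. It tends to $-\infty$ at $0$. So for some $s_0\in(0,1/2]$, the function $F$ is concave on $[0,s_0]$ and convex on $[s_0,1/2]$.

On $[s_0,1/2]$, convexity and $F'(1/2)=0$ give $F(s)\ge F(1/2)=\delta\ge2\delta s$. On $[0,s_0]$, concavity and $F(0)=0$ give $F(s)\ge sF(s_0)/s_0\ge s\delta/s_0\ge2\delta s$.
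\end{proof}

The proof of Theorem \ref{thm:existence} is now complete.

\section{Uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:uniqueness}]
Let $B_*$ be a ball of volume $m_*$. By \eqref{eq:mstar}, $D(B_*)=\kappa\Per B_*$ with $\kappa=(2^{1-a}-1)/(1-2^{1-b})$. At a volume $m=rm_*$ with $r>1$ there is no minimizer, so Theorem \ref{thm:tail} forces $\delta\le0$. By \eqref{eq:delta} this means $Q\ge\kappa P$. Hence every set $U$ of volume $m_*$ satisfies
$$
r^a\Per U+r^bD(U)\ge E(rm_*)\ge(1+\kappa)\,r^a\Per B_*=r^a\cE(B_*).
$$
Letting $r\downarrow1$ shows that $B_*$ is a minimizer.

We finish as in \cite{FN}, by applying Lemma \ref{lem:scaling} with $m=m_*$. Now $Q=D(B_*)$, so $\varphi(s)$ is the energy of a ball of volume $sm_*$, and this ball is a minimizer for $0<s\le1$. If $s<1$, equality in the proof of the lemma requires $\Per U=P$. By (P1), every minimizer is then a ball up to a null set.
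\end{proof}

\end{document}
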